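\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\la}{\lambda}

\begin{document}

\title[Hyperbolic components and critical itineraries]{Hyperbolic components of cubic polynomials and critical itineraries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~Wang proved that the bounded hyperbolic components of Milnor's curves $\mathcal S_p$ are Jordan disks. We give a short proof of this theorem. It replaces tableaux, complex bounds and the analysis of invariant line fields by a lemma on infinite words, a count of zeros in the escape locus, and a length-area estimate.
\end{abstract}

\maketitle

\section{Main Theorem}

Much of what is known about the space of cubic polynomials comes from its one-dimensional slices. Take the normal form of Branner and Hubbard \cite{BH1},
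$$f_\la(z)=z^3-3c^2z+a,\qquad \la=(c,a)\in\C^2,$$
whose critical points are $c$ and $-c$. The parameters for which $c$ has exact period $p$ form a smooth affine curve $\mathcal S_p$, introduced by Milnor \cite{M2}. A map on this curve is \emph{hyperbolic} when $-c$ tends to an attracting cycle or to infinity. The components of the set of such parameters are the \emph{hyperbolic components}.

The purpose of this note is to give a simpler proof of the following result.

\begin{thm}[Wang \cite{W}]\label{main}
Let $p\geq 1$ and let $\mathcal H\subset\mathcal S_p$ be a bounded hyperbolic component. Then $\mathcal H$ is a Jordan disk: there is a conformal map $\D\to\mathcal H$ which extends to a homeomorphism $\overline\D\to\overline{\mathcal H}$.
\end{thm}

For $p=1$ this is due to Faught \cite{F} and Roesch \cite{R}. Wang's proof for general $p$ (we refer to its arXiv version) first finds a non-degenerate critical annulus by a case analysis. It then proves quasiconformal rigidity and the absence of invariant line fields. For this it uses the nest of Kozlovski, Shen and van Strien \cite{KSS}, complex bounds based on the Kahn--Lyubich covering lemma \cite{KL}, and bounds on the shapes of puzzle pieces. It also uses the Roesch--Yin theorem on boundaries of Fatou components \cite{RY}. Later, Cao, Wang and Yin \cite{CWY} treated capture components in all dimensions. Gao and Peng \cite{GP} have extended the rigidity theory to maps with parabolic cycles, again using the nest of \cite{KSS}.

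We use none of these results. Beyond textbook material we need Milnor's parameterization of the interior of $\mathcal H$, the landing and stability of periodic rays, and the extension of holomorphic motions. The simplification comes from three observations.
\begin{enumerate}
\item The degree of the critical pullback at time $n$ is at most $2^{b(n)}$, where $b(n)$ counts the self-overlaps of the critical itinerary. The sum of $2^{-b(n)}$ diverges even over times at which the orbit stays away from the puzzle boundary. No annulus has to be found or followed.
\item The corresponding degree in $\mathcal S_p$ is at most a constant times $2^{b(n)}$. This is seen by counting escaping parameters.
\item A bound on this degree gives a bound on a Dirichlet integral, whatever the topology of the parameter piece.
\end{enumerate}

Several ideas are inherited. The graphs are those of \cite{F,R,W}. The divergence argument goes back to Branner--Hubbard \cite{BH2} and Yoccoz, and its use in parameter space to Yoccoz \cite{H}. Lemma \ref{word} recasts their count of children in terms of return words, a standard notion in symbolic dynamics \cite{Du}. Limiting external rays like those in Proposition \ref{rational} appear in \cite{R,RY}. Section \ref{AB} follows the lifting argument of \cite[Section 6]{W}.

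The note is organized as follows. Sections \ref{hyp} and \ref{rays} collect the background, and Section \ref{puzzle} sets up the puzzle. Section \ref{rigid} proves the rigidity statement. Section \ref{boundary} shows that the Riemann map of $\mathcal H$ extends continuously, which settles two of the four types of components. Section \ref{AB} finishes the other two.

\section{Hyperbolic components}\label{hyp}

We often omit $\la$ from the notation. Put
$$c_j=f^j(c)\quad(1\le j\le p),\qquad v=f(-c),\qquad v_n=f^n(v)\quad(n\ge0).$$
Let $U_j$ be the Fatou component containing $c_j$; thus $c=c_p\in U_p$. Write $\D_r=\{|w|<r\}$.

\subsection{The escape locus}
Let $G_\la$ be the Green function of $f_\la$. The B\"ottcher map $B_\la(z)=z+O(1/z)$ sends $\{G_\la>G_\la(-c)\}$ conformally onto $\{\log|w|>G_\la(-c)\}$. The function $\la\mapsto G_\la(-c)$ is continuous and proper on $\mathcal S_p$ \cite{BH1}. Hence its zero set $\mathcal C$, the connectedness locus, is compact, and
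$$\Phi_\infty:\mathcal S_p\setminus\mathcal C\to\C\setminus\overline\D,\qquad \Phi_\infty(\la)=B_\la(v)$$
is a proper holomorphic map. Denote its degree by $M$. All maps outside $\mathcal C$ are hyperbolic, and the bounded hyperbolic components are those in $\mathcal C$. Define
\begin{align*}
\mathcal C_0&=\{\la\in\mathcal C;\ v\text{ is not attracted to the cycle of }c\},\\
\mathcal C_1&=\{\la\in\mathcal C_0;\ v\text{ has infinite orbit and }f\text{ has no parabolic cycle}\}.
\end{align*}
The set $\mathcal C_0$ is compact and contains the boundary of every bounded hyperbolic component.

\begin{lem}\label{countable}
Given $m\ne n$, only finitely many $\la\in\mathcal S_p$ satisfy $v_m=v_n$. Given $n\geq1$ and $|\mu|=1$, only finitely many have a fixed point of $f^n$ with multiplier $\mu$. In particular, $\mathcal C_0\setminus\mathcal C_1$ is countable.
\end{lem}

\begin{proof}
Each condition defines an algebraic subset of $\C^2$ contained in the compact set $\mathcal C$.
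\end{proof}

\subsection{B\"ottcher coordinates along the cycle}
Suppose $-c$ is not on the cycle of $c$. There is a unique conformal germ $\psi_j=\psi_{\la,j}$ with $\psi_j(0)=c_j$ and $f^p(\psi_j(w))=\psi_j(w^2)$. Let $\D_{r_j}$, with $r_j\le1$, be the largest disk to which it extends holomorphically. By \cite[Theorem 9.3]{M1} the extension is univalent. If $-c\notin\bigcup_i U_i$, then $r_j=1$ and the image is $U_j$. Otherwise $r_j<1$, and the boundary of the image contains a critical point of $f^p|_{U_j}$. The radius $r_j$ is lower semicontinuous in $\la$, and $\psi_{\la,j}(w)$ is holomorphic in $(\la,w)$. On these disks,
\begin{equation}\label{conj}
f(\psi_j(w))=\psi_{j+1}(w)\quad(j<p),\qquad f(\psi_p(w))=\psi_1(w^2).
\end{equation}
In particular $-c$ is not in the image of any $\psi_j$.

\subsection{The four types}
Following Milnor, a bounded hyperbolic component $\mathcal H$ has Type A if $-c\in U_p$, and Type B if $-c\in U_j$ for some $j<p$. It has Type C if $-c$ lies in another component of the basin of this cycle, and Type D if $-c$ is attracted to a second cycle.

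For Type D, let $\Phi(\la)$ be the multiplier of the second cycle. For the other types, let $k\geq0$ be the least integer with $v_k\in U_p$. It is constant on $\mathcal H$, and we define $\Phi$ by
\begin{equation}\label{Phi}
v_k(\la)=\psi_{\la,p}(\Phi(\la)).
\end{equation}
This makes sense for Type C because $r_p=1$. For Types A and B, the only critical value of $f^p|_{U_p}$ besides $c$ is $v_k$, so \eqref{Phi} has a solution of modulus $r_p^2$. At the center, where $-c$ is on the cycle, put $\Phi=0$.

\begin{thm}[Milnor \cite{M2}]\label{param}
There is a conformal isomorphism $\Psi:\D\to\mathcal H$ with $\Phi(\Psi(\zeta))=\zeta^d$, where $d=4,3,1,1$ for Types A, B, C, D respectively.
\end{thm}

For Type A, Milnor uses the B\"ottcher coordinate of $-c$. It is a square root of our $\Phi$ and has degree two.

\section{Dynamical rays}\label{rays}

For $\theta\in\mathbb R/\mathbb Z$, the \emph{internal ray} $R_j(\theta)$ is the orthogonal trajectory of the equipotentials in $U_j$ which begins as $r\mapsto\psi_j(re^{2\pi i\theta})$. The \emph{external ray} $R_\infty(\theta)$ is defined in the same way from $B^{-1}$. A ray is \emph{unbroken} if it never runs into $-c$ or one of its iterated preimages. Distinct unbroken rays are disjoint. The potential is monotone along a ray, so $R_j(\theta)$ meets $\psi_j(\D_{r_j})$ only in its initial radial segment. We use three standard facts.

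\medskip
\textbf{R1.} If $\la\in\mathcal C_0$, all rays are unbroken, and each periodic ray lands at a repelling or parabolic periodic point. Each repelling periodic point receives a finite, non-zero number of external rays, all periodic. See \cite[Section 18]{M1}; the proof of landing is the same for internal rays.

\textbf{R2.} If $\la\in\mathcal C_0$, two internal rays of the same $U_j$ never land together. Otherwise they bound a disk, which lies in $U_j$ by the maximum principle. A whole interval of rays then lands at one point, against the theorem of F.~and M.~Riesz.

\textbf{R3.} If a periodic ray is unbroken and lands at a repelling point, the same holds for nearby parameters. The closed ray, parameterized by its B\"ottcher coordinate, moves holomorphically. Indeed, a long initial segment persists, and the rest is obtained from it by iterating the contracting inverse branch at the landing point; see \cite[Appendix B]{GM}.

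\section{Puzzles and itineraries}\label{puzzle}

\subsection{Construction}
Let $\la_0\in\mathcal C_0$. Call a cycle of angles under doubling \emph{good} if its internal rays, in all the $U_j$, land at repelling points outside the orbit of $v$. There is at most one parabolic cycle, and the orbit of $v$ meets at most one cycle. By R1 and R2, all but finitely many cycles of angles are good.

Take a finite union $\Theta$ of good cycles whose complementary arcs, called \emph{gaps}, are shorter than $1/4$. We can make $\Theta$ as large as we like and keep it disjoint from any finitely many orbits. Consider the rays $R_j(\theta)$ for $\theta\in\Theta$ and $1\le j\le p$, and all external rays which land with them.

Keep these angles fixed and consider the parameters such that:
\begin{itemize}
\item $-c$ is not on the cycle of $c$, $G(-c)<1/2$, and all $r_j>1/2$;
\item the chosen rays are unbroken and land at repelling points.
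\end{itemize}
They form an open set by R3. Let $\mathcal O$ be its component containing $\la_0$. A repelling point has a unique local continuation, so the same rays land together throughout $\mathcal O$. For $\la\in\mathcal O$, let $\Gamma_\la$ be the union of the closures of the chosen rays, and put
$$Y_\la=\{G_\la\ge1\}\cup\bigcup_j\psi_j(\overline\D_{1/2}),\qquad Z_\la=Y_\la\cup\Gamma_\la.$$
We call the family $(Z_\la)_{\la\in\mathcal O}$ a \emph{puzzle}. It satisfies
$$f(Z)\subset Z,\qquad f^p(Y)\subset\operatorname{int}Y,\qquad -c\notin Z.$$
Matching B\"ottcher coordinates gives a holomorphic motion of $Z_\la$ which commutes with the dynamics. By S{\l}odkowski's theorem \cite{Sl}, a holomorphic motion over a disk extends to a motion of $\C$ by quasiconformal homeomorphisms.

The set $Z$ is a finite graph with disks attached. It is connected, and by R2 it has no cut point. So the components of $\C\setminus Z$, called \emph{pieces}, are finitely many Jordan disks. Each side of each chosen ray borders exactly one piece. This labels the pieces consistently over $\mathcal O$, and the label of a point $z\notin Z_\la$ is locally constant in $(\la,z)$.

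For a gap $I$, the connected set
$$\psi_j(\{re^{2\pi i\theta};\ 1/2<r<r_j,\ \theta\in I\})$$
lies in one piece, whose label we denote by $P(j,I)$. For each $\theta\in\Theta$, form a \emph{cut} from $\overline{R_p(\theta)}$ and one chosen external ray landing with it. These cuts meet only at $c$ and divide the plane into sectors, one for each gap. Every piece lies in one sector. In particular $P(p,I)\ne P(p,I')$ when $I\neq I'$.

\subsection{Itineraries}
A puzzle is \emph{admissible} for $\la$ if $\la\in\mathcal O$ and the orbit of $v$ avoids $Z_\la$. This implies $\la\in\mathcal C_0$. The labels of $v_0,v_1,\dots$ then form an infinite word $x_0x_1\cdots$, the \emph{itinerary}. The puzzles constructed above are admissible for $\la_0$.

\begin{lem}\label{itin}
Consider a puzzle which is admissible for $\la$.
\begin{enumerate}
\item If $\la\notin\mathcal C_1$, its itinerary is eventually periodic.
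\item If $\mathcal E\subset\mathcal C_1$ and $\mathcal E\cup\{\la\}$ is connected, then the puzzle is admissible for all parameters in $\mathcal E$, and they have the same itinerary as $\la$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is clear if $v$ has finite orbit. If there is a parabolic cycle, then $v$ falls into a cycle of parabolic Fatou components. Each of them avoids $Z$ and so lies in one piece.

(2) By R1, parameters in $\mathcal C_1$ satisfy the conditions defining $\mathcal O$. Connectedness gives $\mathcal E\subset\mathcal O$. On $\mathcal E$ the orbit of $v$ could meet $Z$ only at a landing point, which is periodic; so it avoids $Z$. Finally, each letter is locally constant.
\end{proof}

Fix a multiple $q$ of $p$ such that $f^q$ maps each chosen ray to itself. A word is \emph{$q$-periodic} if any two of its letters at distance $q$ agree. For $L\geq q$, consider the pairs $(\la,z)$ with $f_\la^L(z)\notin Z_\la$ for which the labels of $z,\dots,f_\la^L(z)$ do not form a $q$-periodic word. Let $\mathbf K_L$ be the closure of this set of pairs in $\mathcal O\times\C$.

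\begin{lem}\label{collar}
If $(\la,z)\in\mathbf K_L$, then $z\notin Z_\la$.
\end{lem}

\begin{proof}
Suppose not. Passing to a subsequence and applying an iterate, we get $(\la_i,z_i)\to(\la,z)$ with $z\in Z_\la$, such that $z_i$ and $f^q_{\la_i}(z_i)$ lie in different pieces. Since $f^q(Y)\subset\operatorname{int}Y$, we have $z\in\Gamma_\la\setminus Y_\la$. In particular $z$ is not critical for $f_\la^q$.

Extend the motion of $Z$ to the plane, with base point $\la$, and use it to conjugate the maps $f^q_{\la_i}$. The resulting maps converge to $f_\la^q$, agree with it on $\Gamma_\la$, and are orientation-preserving embeddings of a fixed neighborhood of $z$. They fix the landing points and preserve each ray with its direction. So they send points near $z$ on a given side of a ray to the same side of that ray. Hence $z_i$ and $f^q_{\la_i}(z_i)$ lie in the same piece for large $i$, a contradiction.
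\end{proof}

\section{Rigidity via itineraries}\label{rigid}

Call $\la\in\mathcal C_0$ \emph{aperiodic} if no admissible puzzle gives it an eventually periodic itinerary. By Lemma \ref{itin}(1), aperiodic parameters belong to $\mathcal C_1$.

\begin{thm}\label{rigidity}
The set of aperiodic parameters is totally disconnected.
\end{thm}

\subsection{A lemma on words}
Let $x_0x_1\cdots$ be an infinite word. An \emph{overlap at time $n$} is an integer $j\in[1,n]$ such that
$$x_j\cdots x_n=x_0\cdots x_{n-j}.$$
Let $b(n)$ be the number of overlaps at time $n$.

\begin{lem}\label{word}
Suppose the word is not eventually periodic, and let $q\ge1$. Then there is $L\ge q$ such that
$$\sum_{n\in N}2^{-b(n)}=\infty,\qquad\text{where } N=\{n\geq 0;\ x_n\cdots x_{n+L}\text{ is not $q$-periodic}\}.$$
\end{lem}

\begin{proof}
The set $N$ is infinite for every $L\ge q$. We use the following remark twice.

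\smallskip
$(*)$ \emph{If $x_i\cdots x_m$ is the first occurrence of a subword, then every overlap $j$ at a time $n\ge m$ satisfies $j>i$.}

\smallskip\noindent
Indeed, if $j\le i$ the subword also occurs at position $i-j$.

\smallskip
\emph{Case 1: some prefix is missing from arbitrarily long subwords.} Lengthen it to a prefix $W=x_0\cdots x_L$ which is not $q$-periodic. Let $x_i\cdots x_m$ be the first occurrence of a long subword not containing $W$. Let $n$ be the least element of $N$ with $n\ge m$.

Suppose $j\le n-L$ is an overlap at time $n$. Then $W$ occurs at position $j$, so $j\in N$, and therefore $j<m$. By $(*)$ we have $j>i$, which forces $j+L>m$. Thus all overlaps lie in $(m-L,m)\cup(n-L,n]$, and $b(n)<2L$. This holds for infinitely many $n\in N$, so the sum diverges.

\smallskip
\emph{Case 2: each prefix occurs in all sufficiently long subwords.} Some prefix is not $q$-periodic, so for large $L$ the set $N$ contains every $n\geq 0$.

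Fix $n$ and let $W=x_0\cdots x_n$. A \emph{return} of $W$ is a subword running from the start of one occurrence of $W$ to the end of the next. There are at least two different returns, since otherwise the infinite word is periodic. Let $x_i\cdots x_m$ be the first occurrence of a return. By $(*)$, the least overlap at time $m$ is $m-n$. The larger ones are the overlaps at time $n$ shifted by $m-n$. Hence $b(m)=b(n)+1$.

The integer $m$ determines $n$, through its least overlap, and then determines the return. Since $b(0)=0$, induction gives at least $2^\ell$ integers $n$ with $b(n)=\ell$, for every $\ell$. So the sum diverges.
\end{proof}

\subsection{Proof of Theorem \ref{rigidity}}
Let $\la_0$ be aperiodic, and let $\mathcal E$ be its connected component in $\mathcal C_1$. We show that $\mathcal E$ is a point.

\medskip
\textbf{Step 1: $\mathcal E$ is compact.}
Otherwise there is $\la\in\overline{\mathcal E}\setminus\mathcal E$, and it belongs to $\mathcal C_0\setminus\mathcal C_1$. Take a puzzle admissible for $\la$. By Lemma \ref{itin} it is admissible for $\la_0$ and gives $\la_0$ an eventually periodic itinerary. This is impossible.

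\medskip
\textbf{Step 2: Parameter pieces.}
Fix a puzzle admissible for $\la_0$, with itinerary $x_0x_1\cdots$. Take $q$ as in Section \ref{puzzle}, and $L,N$ from Lemma \ref{word}. Consider the decreasing open sets
$$\mathcal V_n=\{\la\in\mathcal O;\ v_j\text{ lies in the piece labelled }x_j\text{ for }0\le j\le n\}.$$
If $\la\in\mathcal O\cap\partial\mathcal V_n$, then $v_j\in Z$ for some $j\le n$, so $v_n\in Z$. By Lemma \ref{collar}, $\mathcal O\cap\overline{\mathcal V}_{n+L}\subset\mathcal V_n$ for $n\in N$. Therefore
$$\mathcal K:=\bigcap_n\mathcal V_n=\mathcal O\cap\bigcap_n\overline{\mathcal V}_n$$
is closed in $\mathcal O$. Lemma \ref{itin} gives $\mathcal E\subset\mathcal K\subset\mathcal C_1$, so $\mathcal E$ is a compact component of $\mathcal K$.

A compact component of a locally compact Hausdorff space has a compact open neighborhood (the \v Sura-Bura theorem). So there is an open set $\mathcal N$ with $\mathcal E\subset\mathcal N\Subset\mathcal O$ and $\partial\mathcal N\cap\mathcal K=\emptyset$. By compactness, $\partial\mathcal N$ misses $\mathcal V_n$ for all large $n$. Discard the other values of $n$ from $N$. Let $\Lambda_n$ be the component of $\mathcal V_n$ containing $\mathcal E$. Then for $n\in N$,
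\begin{equation}\label{pieces}
\mathcal E\subset\Lambda_n\subset\mathcal N\Subset\mathcal O,\qquad v_n\in Z\ \text{ on }\partial\Lambda_n.
\end{equation}

By the pigeonhole principle we may shrink $N$ further, keeping the sum divergent, so that its elements are congruent modulo $L$ and all the $x_n$, $n\in N$, are the same letter. Let $P_\la$ be the piece with this label.

For $\la=\la_0$, this piece contains a point $v_n$ outside the $U_j$ and the basin of infinity. It also meets one of these domains, because it borders a ray. So it meets the Julia set, and hence the basin of infinity. It therefore contains the segment $0<G<1$ of some external ray. Thus there is $\xi$ with $\log|\xi|=1/2$ such that
$$s(\la):=B_\la^{-1}(\xi)\in P_\la$$
for $\la=\la_0$. The same holds on all of $\mathcal O$, since $s(\la)$ never meets $Z_\la$.

\medskip
\textbf{Step 3: Counting zeros.}
\emph{For $n\in N$, the number $d_n$ of zeros of $v_n-s$ in $\Lambda_n$, counted with multiplicity, is at most $M2^{b(n)}$.}

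For $\la\in\Lambda_n$, let $Q_\la$ be the component of $f^{-n}(P_\la)$ containing $v$. The orbit of each point of $Q$ begins with the labels $x_0\cdots x_n$. For $1\le j\le n$, the map $f:f^{j-1}(Q)\to f^j(Q)$ is a proper map between disks which avoid $c$. It is conformal unless $-c\in f^{j-1}(Q)$. In that case it has degree two and $v\in f^j(Q)$, so $j$ is an overlap at time $n$. Hence
\begin{equation}\label{deg}
\deg(f^n:Q_\la\to P_\la)\le2^{b(n)}.
\end{equation}

On $\Lambda_n$ we have $G(v_n)<1$, so $G(-c)<3^{-n-1}<3^{-n}\log|\xi|$. The preimages of $s(\la)$ under $f^n$ are therefore the points
$$y_\rho(\la)=B_\la^{-1}(\rho),\qquad\rho^{3^n}=\xi,$$
and each is holomorphic on $\Lambda_n$. No critical value of $f^n$ lies on $\partial P_\la$. So the motion of $\partial P_\la$ lifts, locally in $\la$, to a holomorphic motion of $f^{-n}(\partial P_\la)$, and this extends to the plane. The points $v$ and $y_\rho$ never meet $f^{-n}(\partial P_\la)$. It follows that the set
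$$A=\{\rho;\ y_\rho(\la)\in Q_\la\}$$
does not depend on $\la\in\Lambda_n$. By \eqref{deg} it has at most $2^{b(n)}$ elements.

At a zero of $v_n-s$ we have $v=y_\rho$ for some $\rho\in A$. Since $B_\la(v_n)=\Phi_\infty(\la)^{3^n}$ nearby, it is a zero of $\Phi_\infty-\rho$ of the same multiplicity. Each $\Phi_\infty-\rho$ has $M$ zeros in all. This proves the bound.

\medskip
\textbf{Step 4: Test functions.}
\emph{There are a constant $C$ and smooth functions $u_n$, $n\in N$, such that $u_n$ has compact support in $\Lambda_n$, equals $1$ on $\Lambda_{n+L}$, and satisfies}
\begin{equation}\label{energy}
\int|\nabla u_n|^2\le C2^{b(n)}.
\end{equation}
Here and below we use any fixed conformal metric on $\mathcal S_p$.

Let $\varphi_\la:P_\la\to\D$ be the Riemann map which vanishes at $s(\la)$ and has positive derivative there. By Carath\'eodory's kernel theorem, $(\la,z)\mapsto(\la,\varphi_\la(z))$ is a homeomorphism onto $\mathcal O\times\D$. By \eqref{pieces}, the continuous map
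$$\zeta_n:\Lambda_n\to\D,\qquad\zeta_n(\la)=\varphi_\la(v_n(\la))$$
is proper. It is the product of $v_n-s$ and a continuous function without zeros, so its topological degree is $d_n$.

By Lemma \ref{collar}, the set of $(\la,z)\in\mathbf K_L$ with $\la\in\overline{\mathcal N}$ and $z\in P_\la$ is compact. So $|\varphi_\la(z)|\le1-5\varepsilon$ on it, for some $\varepsilon>0$. In particular, for all $n\in N$,
\begin{equation}\label{inner}
|\zeta_n|\le1-5\varepsilon\quad\text{on }\Lambda_{n+L}.
\end{equation}

We now smooth $\varphi_\la$ in the variable $\la$. Take a finite smooth partition of unity $(\eta_i)$ near $\overline{\mathcal N}$, and a point $\la_i$ in each support. If the supports are small enough, then $\varphi_{\la_i}(z)$ is defined and is within $\varepsilon$ of $\varphi_\la(z)$ whenever $\la\in\operatorname{supp}\eta_i$ and $|\varphi_\la(z)|\le1-\varepsilon$. These choices do not depend on $n$. On the compact set $\{|\zeta_n|\le1-\varepsilon\}$ define
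$$\chi_n(\la)=\sum_i\eta_i(\la)\,\varphi_{\la_i}(v_n(\la)).$$
Each $\varphi_{\la_i}\circ v_n$ is holomorphic and bounded by $1$. Hence
$$|\chi_n-\zeta_n|\le\varepsilon,\qquad|\bar\partial\chi_n|\le\sum_i|\bar\partial\eta_i|.$$
The first inequality and a linear homotopy show that $\chi_n$ has degree $d_n$ over every point of $\D_{1-3\varepsilon}$. So on $\Omega_n=\chi_n^{-1}(\D_{1-3\varepsilon})$ the integral of its Jacobian is
$$\int_{\Omega_n}\big(|\partial\chi_n|^2-|\bar\partial\chi_n|^2\big)=\pi(1-3\varepsilon)^2d_n.$$
As $\Omega_n\subset\mathcal N$, the second inequality now gives
$$\int_{\Omega_n}\big(|\partial\chi_n|^2+|\bar\partial\chi_n|^2\big)\le\pi d_n+C_1,$$
with $C_1$ independent of $n$.

Fix a smooth function $\kappa$ with compact support in $\D_{1-3\varepsilon}$ and equal to $1$ on $\overline\D_{1-4\varepsilon}$. Put $u_n=\kappa\circ\chi_n$ on $\Omega_n$ and $u_n=0$ elsewhere. By \eqref{inner}, $u_n=1$ on $\Lambda_{n+L}$. Step 3 gives \eqref{energy}.

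\medskip
\textbf{Step 5: Length and area.}
For a finite set $F\subset N$ put
$$S=\sum_{n\in F}2^{-b(n)},\qquad u=\frac1S\sum_{n\in F}2^{-b(n)}u_n.$$
Then $u=1$ on $\mathcal E$ and $u=0$ outside $\mathcal N$. The gradient of $u_n$ vanishes outside $\Lambda_n\setminus\Lambda_{n+L}$, and these sets are disjoint for $n\in N$. Thus $\int|\nabla u|^2\le C/S$.

Since $S$ can be arbitrarily large, the paths from $\mathcal E$ to $\mathcal S_p\setminus\overline{\mathcal N}$ have infinite extremal length. The component of $\mathcal S_p$ containing $\mathcal E$ is not compact, so it contains a closed disk outside $\overline{\mathcal N}$. Two non-degenerate continua in a connected Riemann surface are at finite extremal distance. Hence $\mathcal E$ is a point. \qed

\section{Boundary regularity}\label{boundary}

Let $\mathcal H$ be a bounded hyperbolic component. For $t\in\mathbb R/\mathbb Z$, let $\mathcal I(t)\subset\partial\mathcal H$ be the set of limits of sequences $\la_i\in\mathcal H$ with $\Phi(\la_i)\to e^{2\pi it}$.

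\begin{thm}\label{fibers}
The sets $\mathcal I(t)$ are pairwise disjoint and totally disconnected.
\end{thm}

\subsection{Maps on the boundary}
In this subsection $\mathcal H$ has Type A, B or C.

\begin{lem}\label{follow}
Let $\la\in\mathcal I(t)$. Take a puzzle admissible for $\la$ such that $\Theta$ avoids the orbit of $t$, and let $I_e$ be the gap containing $2^et$. Then the itinerary of $\la$ satisfies
$$x_{k+ep}=P(p,I_e),\qquad x_{k+ep+j}=P(j,I_{e+1})\qquad(e\ge0,\ 1\le j<p).$$
\end{lem}

\begin{proof}
Take $\la_i\to\la$ as in the definition of $\mathcal I(t)$. By \eqref{conj} and \eqref{Phi}, each of these letters is the label of the corresponding point $v_n(\la_i)$ for large $i$. Labels are locally constant.
\end{proof}

\begin{pro}\label{rational}
If $t$ is rational, then $\mathcal I(t)\subset\mathcal C_0\setminus\mathcal C_1$.
\end{pro}

\begin{proof}
Let $\la_0\in\mathcal I(t)$ have no parabolic cycle. Choose $e$ such that $\tau=2^et$ is periodic, of period $m$. Put $l=k+ep$ and $g=f^{mp}$. For $\la_0$, the ray $R_p(\tau)$ lands at a repelling fixed point $\beta$ of $g$. We prove that $v_l(\la_0)=\beta$ by trapping it in small loops.

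\smallskip
\emph{A cut which avoids the critical orbit.} Take an admissible puzzle with $\tau\notin\Theta$ and $\#\Theta>2(l+mp)$. By Lemma \ref{follow}, the itinerary has period $mp$ from time $l$ on. So the orbit of $v$ visits at most $l+mp$ sectors. Each sector is bounded by two cuts. Hence some cut, of internal angle $\alpha$, is disjoint from the closure of this orbit.

Represent $\alpha$ by real numbers $\alpha^-<\tau<\alpha^+=\alpha^-+1$. For each sign, let $\gamma_0^\pm$ be the arc which follows $\psi_p(\partial\D_{1/2})$ from angle $\tau$ to angle $\alpha^\pm$, and then follows the cut out to $G=1$. Let $\gamma^\pm_n$ be its lift under $g^n$ which starts on $R_p(\tau)$. The lift follows an equipotential $\psi_p(\partial\D_{\rho_n})$, then the internal ray of angle
$$\alpha_n^\pm=\tau+2^{-mn}(\alpha^\pm-\tau),$$
and then an external ray $R_\infty(\theta_n^\pm)$ out to $G=D^{-n}$, where $D=3^{mp}$.

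The arc $\gamma_0^\pm$ has a bounded simply connected neighborhood disjoint from the postcritical set. The corresponding branches of $g^{-n}$ are uniformly bounded there, and they tend to $\beta$ on a segment of $R_p(\tau)$. By Vitali's theorem, $\gamma_n^\pm$ shrinks to $\beta$.

\smallskip
\emph{Small loops.} Fix a sign. By R2, the cuts $\overline{R_p(\alpha^\pm_n)}\cup R_\infty(\theta^\pm_n)$ meet only at $c$. So the angles $\theta_n^\pm$ have the same cyclic order as the $\alpha_n^\pm$, and converge monotonically to some $\theta^\pm$. From $D\theta^\pm_{n+1}=\theta^\pm_n$ modulo $1$ we get
$$D\theta^\pm=\theta^\pm \pmod 1,\qquad|\theta_n^\pm-\theta^\pm|=O(D^{-n}).$$
Prolong $\gamma_n^\pm$ along $\{G=D^{-n}\}$ to $R_\infty(\theta^\pm)$. The added arc has bounded hyperbolic length in the basin of infinity, so the prolonged arcs still shrink to $\beta$. By R1, both rays $R_\infty(\theta^\pm)$ land at $\beta$.

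The two prolonged arcs and the tails of these two rays form a closed curve $\delta$, not necessarily simple. Let $\Delta$ be a small round disk about $\beta$ with $c\notin\overline\Delta$. Fix $n\geq1$ so large that $\delta\subset\Delta$.

\smallskip
\emph{Perturbation.} The arcs $\gamma_0^\pm\subset Z$ move with $\la$, and the two branches of $g^{-n}$ persist. So do the rays landing at $\beta$, by R3. For $\la$ near $\la_0$ we thus get a closed curve $\delta_\la\subset\Delta$ with the same description in B\"ottcher coordinates. It avoids the two connected sets
$$\psi_p(\D_{\rho_n})\quad\text{and}\quad T_\la=\psi_p(\{re^{2\pi i\theta};\ \rho_n<r<r_p,\ \alpha_n^-<\theta<\alpha_n^+\}).$$
Its winding number is zero on the first set, which contains $c\notin\Delta$. The two sets lie on opposite sides of an arc which $\delta_\la$ traverses once. So the winding number is $\pm1$ on $T_\la$, and $T_\la\subset\Delta$.

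Take $\la_i\to\la_0$ as in the definition of $\mathcal I(t)$. Then $v_l(\la_i)=\psi_{\la_i,p}(\Phi(\la_i)^{2^e})$ lies in $T_{\la_i}$ for large $i$. Hence $v_l(\la_0)\in\overline\Delta$. As $\Delta$ was arbitrarily small, $v_l(\la_0)=\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{fibers}}
Suppose $\mathcal H$ has Type D, and let $n$ be the period of the second cycle. For $\la\in\mathcal I(t)$, the map $f^n$ has a fixed point of multiplier $e^{2\pi it}$. So $\mathcal I(t)$ is finite by Lemma \ref{countable}. A cubic polynomial has at most two non-repelling cycles in $\C$ \cite{Do}, and one of them is the cycle of $c$. Hence $\la$ determines $t$.

Now suppose $\mathcal H$ has Type A, B or C. The distance between two distinct angles doubles under iteration until it is at least $1/4$. So the sequence of gaps $(I_e)$ determines $t$, and is eventually periodic only if $t$ is rational. By Lemma \ref{follow}, this sequence can be read from the letters $x_{k+ep}$.

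If $\la\in\mathcal I(t)\cap\mathcal I(t')$, take an admissible puzzle with $\Theta$ avoiding both orbits; it follows that $t=t'$. If $t$ is irrational, Lemma \ref{follow} applies to every admissible puzzle. So $\mathcal I(t)$ consists of aperiodic parameters, and Theorem \ref{rigidity} applies. If $t$ is rational, $\mathcal I(t)$ is countable by Proposition \ref{rational} and Lemma \ref{countable}. \qed

\subsection{Extension of the Riemann map}
Let $\Psi$ be given by Theorem \ref{param}. Its cluster set at $\zeta\in\partial\D$ is connected and lies in $\mathcal I(t)$, where $e^{2\pi it}=\zeta^d$. By Theorem \ref{fibers} it is a point. So $\Psi$ extends to a continuous map of $\overline\D$ onto $\overline{\mathcal H}$. Since the sets $\mathcal I(t)$ are disjoint,
\begin{equation}\label{same}
\Psi(\zeta)=\Psi(\zeta')\ \Longrightarrow\ \zeta^d=\zeta'^d\qquad(\zeta,\zeta'\in\partial\D).
\end{equation}
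This proves Theorem \ref{main} for Types C and D, where $d=1$.

\section{Components of Types A and B}\label{AB}

\begin{pro}\label{inj}
Let $\mathcal H$ have Type A or B. Each $\la_0\in\partial\mathcal H$ has a neighborhood $\mathcal U$ such that $\Phi$ is injective on $\mathcal H\cap\mathcal U$.
\end{pro}

\begin{proof}
Take a puzzle admissible for $\la_0$, and a disk $\mathcal U\subset\mathcal O$ about $\la_0$ on which $v\notin Z$. Suppose $\la_1,\la_2\in\mathcal H\cap\mathcal U$ and $\Phi(\la_1)=\Phi(\la_2)=w$. Write $f_i=f_{\la_i}$ and $Z_i=Z_{\la_i}$. Extend the holomorphic motion of $Z\cup\{v\}$ over $\mathcal U$, based at $\la_1$, to a motion $H_\la$ of $\C$. Put $h=H_{\la_2}$.

\smallskip
\emph{Claim. If a homeomorphism $h'$ of $\C$ agrees with $h$ on $Z_1\cup\{v(\la_1)\}$, then there is a homeomorphism $h''$ with $f_2\circ h''=h'\circ f_1$ and $h''=h$ on $Z_1$.}

The motion follows the two distinct critical values $c_1$ and $v$. So it lifts to a continuous family of homeomorphisms $\widetilde H_\la$ with $f_\la\circ\widetilde H_\la=H_\la\circ f_1$ and $\widetilde H_{\la_1}=\mathrm{id}$. On $Z_1$ the motion commutes with the dynamics, so $\widetilde H_\la=H_\la$ there. This proves the claim for $h'=h$. Each piece is a Jordan disk containing at most one marked point. By Alexander's trick, any other $h'$ is isotopic to $h$ relative to $Z_1\cup\{v(\la_1)\}$. Lifting this isotopy proves the claim.

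\smallskip
Let $j=p-k$, so that $v\in U_j$. The map $f^k:U_j\to U_p$ is conformal, so $v=\psi_j(w)$ for both parameters. Put
$$E_i=Z_i\cup\bigcup_{n\ge0}f_i^n\big(\psi_{\la_i,j}(\overline\D_{|w|})\big).$$
By \eqref{conj}, $E_i$ is obtained from $Z_i$ by enlarging the $p$ disks of radius $1/2$ within the domains of the B\"ottcher coordinates. The new radii do not depend on $i$. The set $E_i$ is forward invariant, contains $v$, and does not contain $-c$. Matching B\"ottcher coordinates gives a conjugacy $\phi:E_1\to E_2$ which agrees with $h$ on $Z_1\cup\{v(\la_1)\}$.

Choose diffeomorphisms $\sigma_i$ of $\C$ which shrink the enlarged disks back to radius $1/2$. Take them radial in B\"ottcher coordinates, supported in slightly larger disks, and given by the same formula for $i=1,2$. Then $h_0=\sigma_2^{-1}\circ h\circ\sigma_1$ is quasiconformal and equals $\phi$ on $E_1$.

Suppose $h_n=\phi$ on $E_1$. The claim gives $h_{n+1}$ with $f_2\circ h_{n+1}=h_n\circ f_1$ and $h_{n+1}=\phi$ on $Z_1$. On the connected set $E_1\setminus\{c\}$, both $h_{n+1}$ and $\phi$ are lifts of $\phi\circ f_1$, and $\phi$ avoids the critical points of $f_2$. So $h_{n+1}=\phi$ on $E_1$, and the induction continues.

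The maps $h_n$ have the same maximal dilatation, and $h_n$ is conformal on $f_1^{-n}(\operatorname{int}E_1)$. These sets exhaust the Fatou set of $f_1$, whose complement has zero area because $f_1$ is hyperbolic. So a subsequence of $(h_n)$ converges to an affine map extending $\phi$. Near infinity $\phi(z)=z+O(1/z)$, so this map is the identity. Thus $f_1=f_2$, with the same marked critical point, and $\la_1=\la_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only Types A and B remain. Suppose that $\Psi(\zeta)=\Psi(\zeta')=\la_0$ with $\zeta,\zeta'\in\partial\D$. By \eqref{same}, $\Phi$ takes the same value at $\Psi(r\zeta)$ and $\Psi(r\zeta')$ for $r<1$. For $r$ close to $1$, both points lie in the neighborhood given by Proposition \ref{inj}. Hence $\zeta=\zeta'$, and $\Psi:\overline\D\to\overline{\mathcal H}$ is a homeomorphism.
\end{proof}

\end{document}
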